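# Convergence of strongly positive semigroups without compact orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glück and Weber proved that a bounded, positive, strongly positive semigroup on an ordered Banach space converges strongly if it is strongly asymptotically compact. We show that one convergent subsequence in each positive orbit suffices. We also weaken the positivity hypotheses, and obtain a necessary and sufficient condition for strong convergence to a strictly positive rank-one projection. Under weak compactness, which is automatic in reflexive spaces, we prove weak IP\*-convergence, and a converse shows that this is optimal. On vector lattices and operator algebras we obtain full weak convergence when there is a positive fixed vector. We also answer Open Problem 2.5 of Glück and Weber.

## 1. Known and new results

Let $X\neq\{0\}$ be a real Banach space ordered by a closed pointed cone $X_+$. We assume that $X_+$ is *total*, meaning that $X_+-X_+$ is dense. We write $x>0$ for $x\in X_+\setminus\{0\}$.

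A vector $y$ is *almost interior* if $x'(y)>0$ for every non-zero positive functional $x'$. Totality is automatic if such a vector exists [GW, Prop. 2.9]. A *Perron projection* is an operator $y'\otimes y:x\mapsto y'(x)y$, where $y$ is almost interior, $y'$ is strictly positive and $y'(y)=1$.

Let $J$ be a commutative monoid, directed by $s\le t\iff t\in s+J$. The main cases are $\mathbb N_0$ and $[0,\infty)$. Let $\mathcal T=(T_t)_{t\in J}$ be a semigroup of bounded operators with $T_0=I$. No continuity in $t$ is assumed.

We call $\mathcal T$ *strongly positive* if for every $x>0$ some $T_tx$ is almost interior. We call it *strongly (weakly) asymptotically compact* if $(T_{t_\alpha}x)$ has a norm (weakly) convergent subnet for every $x$ and every net $t_\alpha\to\infty$. For $\mathbb N_0$ and $[0,\infty)$, the strong version can equivalently be stated with sequences [GH, Prop. 2.5].

### Previous results

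**Theorem** (Glück–Weber [GW, Thm. 4.1]). *Let $J=\mathbb N_0$ or $[0,\infty)$. If $\mathcal T$ is bounded, positive, strongly positive and strongly asymptotically compact, then it converges strongly to $0$ or to a Perron projection.*

If some $T_\tau$ is quasi-compact, the convergence is in operator norm [GW, Thm. 5.3]. These results extend work of Makarow and Weber [MW] on normal cones with interior points.

Dobrick and Glück [DG] developed the operator norm theory for commutative monoids; see their Theorem 3.6 for strong positivity. Arora [A] and Mui [M] proved strong convergence theorems for eventually positive and locally eventually positive $C_0$-semigroups on Banach lattices. To my knowledge, the theorem above has remained the best strong convergence result of its kind on general ordered Banach spaces.

Its proof uses the compact group of the Jacobs–de Leeuw–Glicksberg decomposition. Under weak compactness that decomposition leads only to almost weak convergence; see [EFNS].

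### New results

Let $\omega(x)$ and $\omega_w(x)$ be the sets of norm and weak cluster points of $(T_tx)_{t\in J}$. In the one-parameter case, $\omega(x)\ne\emptyset$ means that $T_{t_n}x$ converges for *some* sequence $t_n\to\infty$. A vector $z$ is *recurrent* if $z\in\omega(z)$, and *weakly recurrent* if $z\in\omega_w(z)$.

The semigroup is *asymptotically positive* if $\operatorname{dist}(T_tx,X_+)\to0$ for all $x\ge0$. We call it *spreading* if, for every $x>0$, the set
$$D(x)=\{z\in X:\ z\le\lambda T_tx\text{ for some }\lambda\ge0,\ t\in J\}$$
is dense in $X$. Spreading is strictly weaker than strong positivity (Lemma 1 and Example 1). We use the following hypothesis.

**(H)** $\mathcal T$ is bounded and asymptotically positive, and at least one of the following holds:

- **(H1)** $\mathcal T$ is strongly positive.
- **(H2)** $\mathcal T$ is spreading and has a non-zero fixed vector.

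**Theorem A.** *Let $\mathcal T$ be bounded.*

*(a) Suppose that (H) holds and that $\omega(x)\neq\emptyset$ for all $x$ in a dense subset of $X_+$. Then $\mathcal T$ converges strongly to $0$ or to a Perron projection.*

*(b) $\mathcal T$ converges strongly to a Perron projection if and only if it is asymptotically positive, satisfies (H2), and $\omega(x)\ne\emptyset$ for all $x$ in a dense subset of $X_+$.*

*(c) If $\mathcal T$ is asymptotically positive, spreading and strongly asymptotically compact, then it converges strongly to $0$ or to a Perron projection.*

Each of (a) and (c) contains the Glück–Weber theorem. The cluster point condition is much weaker than asymptotic compactness. For example, for the Koopman operator of a rigid weakly mixing transformation, every vector is recurrent but only constants have relatively compact orbits. We therefore replace the compact group by a splitting theorem that needs no compactness (Proposition 4).

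**Theorem B.** *Suppose that (H) holds and that $\mathcal T$ is weakly asymptotically compact, as is automatic if $X$ is reflexive. Then there is a projection $Q$ onto the fixed space, either $0$ or a Perron projection, with the following properties.*

*(a) Every weakly recurrent vector lies in $QX$.*

*(b) For every sequence $t_n\to\infty$ and every weak operator neighbourhood $U$ of $Q$, there are $n_1<\dots<n_k$ with $T_{t_{n_1}+\dots+t_{n_k}}\in U$.*

*(c) For each $x\in X$, either $\|T_tx-Qx\|\to0$ or $\omega(x)=\emptyset$.*

Property (b) is IP\*-convergence, the operator form of mild mixing [Fu]. For general cones, Theorem B is the exact dynamical content of strong positivity:

**Theorem C.** *Let $\mathcal T$ be a semigroup on a separable real Banach space, with relatively weakly compact orbits and a fixed vector $y\neq0$. The following are equivalent.*

*(i) $\mathcal T$ is asymptotically positive and spreading for some closed total cone.*

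*(ii) Every weakly recurrent vector is a multiple of $y$.*

*(iii) $\mathcal T$ is positive and strongly positive for some closed normal cone with non-empty interior.*

In particular, full weak convergence can fail even on a Hilbert space (Example 2). For the classical cones it holds, and it does so orbit by orbit.

**Theorem D.** *Let $\mathcal T$ be bounded, positive and spreading, with a fixed vector $y>0$. Assume one of the following.*

- *(L) $X$ is a vector lattice, for example a Banach lattice or $W^{1,p}$.*
- *(C) $X$ is the self-adjoint part of a unital C\*-algebra.*
- *(W) $X$ is the self-adjoint part of the predual of a von Neumann algebra, and $\mathcal T$ is contractive.*

*Then there is a Perron projection $Q$ with $\omega_w(x)\subseteq\{Qx\}$ for all $x$. Hence every relatively weakly compact orbit converges weakly. If $\mathcal T$ is weakly asymptotically compact, or if (W) holds, then $T_t\to Q$ in the weak operator topology.*

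Finally, the uniform theorem [GW, Thm. 5.3] becomes an equivalence that needs no boundedness at infinity.

**Corollary E.** *Let $J=\mathbb N_0$ or $[0,\infty)$, and let $\mathcal T$ be positive and bounded on bounded time intervals. Suppose that $r_{\rm ess}(T_\tau)<r(T_\tau)=e^{\beta\tau}$ for some $\tau>0$. Then $e^{-\beta t}T_t$ converges in operator norm to a Perron projection if and only if $\mathcal T$ is spreading.*

## 2. A rigidity principle

**Lemma 1.**

*(a) A vector $u$ is almost interior if and only if $\mathbb R_+u-X_+$ is dense. Hence strongly positive semigroups are spreading.*

*(b) Let $x>0$ and $v\in X$. Suppose that $(\psi_t)_{t\in J}$ is a bounded family of positive functionals with $\psi_t(T_tx)=0$ for all $t$ and $\inf_t\psi_t(v)>0$. Then $\mathcal T$ is not spreading.*

*(c) If $\mathcal T$ is spreading, every fixed vector $y>0$ is almost interior, and every non-zero positive fixed functional is strictly positive.*

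*Proof.* (a) This is Bakhtin's criterion; see [GW, §2.2]. A convex cone is dense exactly when no non-zero functional is $\le0$ on it. A functional $x'$ is $\le0$ on $\mathbb R_+u-X_+$ exactly when $x'\ge0$ and $x'(u)\le0$.

(b) If $z\le\lambda T_tx$, then $\psi_t(z)\le0$, so $\psi_t(v)\le\|\psi_t\|\,\|v-z\|$. Thus $v$ has positive distance from $D(x)$.

(c) Apply (a) to $y$, and (b) to a constant family. ∎

The next lemma refines the Bishop–Phelps argument behind [GW, Thm. 2.10].

**Lemma 2.** *Let $C$ be a closed pointed cone in a Banach space $Y$. Let $v\ne0$ and suppose that $C\not\subseteq\mathbb Rv$. Then there are $x\in C\setminus\{0\}$ and $\psi\in Y'$ such that $\psi\ge0$ on $C$, $\psi(x)=0$ and $\psi(v)\ne0$.*

*Proof.* Changing the sign of $v$ if necessary, assume $v\notin C$. Choose $k\in C$ with $\delta:=\operatorname{dist}(k,\mathbb Rv)>0$. The set $\{c\ge0:k+cv\in C\}$ is closed, and it is bounded because $v\notin C$. Let $c_0$ be its maximum. Put $k_0=k+c_0v$ and $p=k_0+\varepsilon v$, where $0<\varepsilon\|v\|<\delta$. Then $p\notin C$ and $\|k_0-p\|<\delta\le\|p\|$.

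Ekeland's variational principle, applied to $\|\cdot-p\|$ on $C$, gives $x\in C$ with $\|x-p\|\le\|k_0-p\|$ such that the open convex set
$$U=\{w\in Y:\ \|w-p\|+\tfrac12\|w-x\|<\|x-p\|\}$$
is disjoint from $C$. Since $\|x-p\|<\|p\|$, we have $x\ne0$.

By separation there is $\psi$ with $\psi<0$ on $U$ and $\psi\ge0$ on $C$. The set $U$ contains the segment $(x,p]$. Therefore $\psi(x)=0$ and $\varepsilon\psi(v)=\psi(p)-\psi(k_0)<0$. ∎

**Proposition 3.** *Assume (H). Let $P$ be a positive projection that commutes with $\mathcal T$ and whose range contains all fixed vectors. Suppose that there is a bounded family of positive operators $R_t$ with $R_tT_t=P$ for all $t$. Then $PX$ is the fixed space, and $P$ is $0$ or a Perron projection.*

*Proof.* We may assume $Y:=PX\ne\{0\}$. The cone $C=Y\cap X_+=PX_+$ is closed and total in $Y$. Choose $0\neq v\in Y$. In case (H2), choose $v$ to be fixed.

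Suppose that $C\not\subseteq\mathbb Rv$, and take $x$ and $\psi$ from Lemma 2. The functionals $\psi_t=\psi\circ P\circ R_t$ on $X$ are positive and uniformly bounded. They satisfy
$$\psi_t(T_tx)=0,\qquad\psi_t(T_tv)=\psi(v)\ne0 .$$
So no $T_tx$ is almost interior, which contradicts (H1). In case (H2) we have $T_tv=v$, and Lemma 1(b), applied to $v$ or $-v$, gives a contradiction.

Hence $Y=\mathbb Ry$ for some $y>0$, and $T_ty=\chi(t)y$ with scalars $\chi(t)$. The identity $\chi(t)R_ty=y$ shows that $\chi$ is positive and bounded away from $0$. It is also bounded above, and $\chi(nt)=\chi(t)^n$. Thus $\chi\equiv1$, and $y$ is fixed.

Write $P=y'\otimes y$, so that $y'\ge0$ and $y'(y)=1$. Since $PT_t=T_tP=P$, the functional $y'$ is fixed. Lemma 1(c) finishes the proof. ∎

## 3. Splitting without compactness

**Proposition 4.** *Let $\mathcal T$ be bounded and asymptotically positive, with $\omega(x)\ne\emptyset$ for all $x$ in a dense subset of $X_+$. Then there is a positive projection $P$ commuting with $\mathcal T$ such that $T_t(x-Px)\to0$ for all $x$. Moreover, there is a bounded family of positive operators $R_t$ with $R_tT_t=P$.*

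The difficulty is that different vectors may recur along different times, so linearity of $P$ is not apparent. Step 1 deals with this. Step 2 is classical [DS]. Recurrent vectors were used for a different splitting theorem by Storozhuk [S].

*Proof.* Passing to the equivalent norm $\sup_t\|T_tx\|$, we may assume that $\mathcal T$ is contractive. Put
$$N(x)=\lim_t\|T_tx\|=\inf_t\|T_tx\|.$$
This is a continuous seminorm with $N\circ T_t=N$. The set of recurrent vectors is closed and stable under scalar multiplication.

**Step 1.** *If $w=z_1+\dots+z_k$ with all $z_i$ recurrent, then*
$$\|w\|\le(2^k-1)N(w).\tag{1}$$

Given $s\in J$ and $\varepsilon>0$, choose $t_i\ge s$ with $\|z_i-T_{t_i}z_i\|<\varepsilon$. Let $A=\prod_{i=1}^k(I-T_{t_i})$. The factors commute, so $\|Aw\|\le k2^{k-1}\varepsilon$. Also, $A-I$ is a signed sum of $2^k-1$ operators $T_t$ with $t\ge s$. Hence
$$\|w\|\le k2^{k-1}\varepsilon+(2^k-1)\|T_sw\|,$$
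which proves (1).

**Step 2.** *If $z$ is recurrent, then $\omega(z)$ consists of recurrent vectors, and $T_t\,\omega(z)=\omega(z)$ for all $t$.*

The set $\omega(z)$ is closed, invariant and contains $z$, so it is the closure of the orbit of $z$. Choose $t_\alpha\to\infty$ with $T_{t_\alpha}z\to z$. Then $T_{t_\alpha}w\to w$ for all $w$ in the span of $\omega(z)$. By (1) with $k=1$, each $T_t$ is isometric on this span.

It follows that $T_t\,\omega(z)$ is closed. It is invariant, and it contains $T_{t_\alpha}z$ eventually. So it contains $z$, and therefore equals $\omega(z)$.

**Step 3.** *For every $x\ge0$ there is a recurrent $z$ with $N(x-z)=0$.*

First let $x$ be any vector and let $w\in\omega(x)$. Given $\varepsilon>0$ and $s\in J$, choose $r$ with $\|T_rx-w\|<\varepsilon$. Then choose $t\ge s$ with $\|T_{r+t}x-w\|<\varepsilon$. It follows that $\|T_tw-w\|<2\varepsilon$, so $w$ is recurrent. By Step 2, $w=T_rw'$ with $w'$ recurrent, and then $N(x-w')<\varepsilon$.

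By density, for every $x\ge0$ there are therefore recurrent $z_n$ with $N(x-z_n)\to0$. By (1), $\|z_n-z_m\|\le3N(z_n-z_m)$. So $(z_n)$ converges, and its limit is the required $z$.

**Step 4.** *Construction of $R_t$ and $P$.*

For $x$ and $z$ as in Step 3, we have $\omega(z)=\omega(x)\subseteq X_+$ by asymptotic positivity. By Step 2, for each $t$ there is a positive recurrent vector $R_tx$ with
$$N(x-T_tR_tx)=0.\tag{2}$$
By (1) and $N\circ T_t=N$, it is the only recurrent vector satisfying (2). In particular, $R_t$ is positively homogeneous.

For $x_1,x_2\ge0$, the vector $w=R_t(x_1+x_2)-R_tx_1-R_tx_2$ has $N(w)=0$. By (1) with $k=3$, $w=0$. Thus $R_t$ extends linearly to $X_+-X_+$, and there (1) and (2) give
$$\|R_tx\|\le3N(R_tx)=3N(x).\tag{3}$$
So $R_t$ extends to a positive operator on $X$ of norm at most $3$, and (2) and (3) hold on all of $X$.

Put $P=R_0$. By (2), $T_t(x-Px)\to0$ for all $x$. For $x\ge0$, both $z=Px$ and $T_tz$ are positive and recurrent. Uniqueness in (2) gives
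$$Pz=z,\qquad PT_tz=T_tz,\qquad R_tT_tz=z .$$
By (3), $P$ and $R_t$ vanish on $T_t(x-z)$. Hence $P^2=P$, $PT_t=T_tP$ and $R_tT_t=P$ on $X_+$, and therefore on $X$. ∎

**Proof of Theorem A(a).** Take $P$ from Proposition 4. If $v$ is fixed, then $v-Pv$ is fixed and its orbit tends to $0$, so $v=Pv$. By Proposition 3, $T_tP=P$ and $P$ is $0$ or a Perron projection. Hence $T_tx\to Px$ for all $x$. ∎

**Proof of Theorem A(b).** Sufficiency follows from (a), because the fixed vector excludes the limit $0$.

Conversely, let $T_t$ converge strongly to a Perron projection $y'\otimes y$. Then $y$ is fixed, and only the spreading property needs proof. Let $x>0$. Then $T_tx\to cy$ with $c=y'(x)>0$. For $\lambda\ge0$ and $k\in X_+$, the vectors $\lambda c^{-1}T_tx-k$ lie in $D(x)$ and converge to $\lambda y-k$. By Lemma 1(a), $D(x)$ is dense. ∎

## 4. Weak compactness

Let $\mathcal T$ be bounded and weakly asymptotically compact. Let $\mathcal T_\infty$ be the set of cluster points of $(T_t)$ in the weak operator topology. This is the weak analogue of the semigroup at infinity of [GH]. We need four facts.

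1. *$\mathcal T_\infty$ is non-empty and compact, and every net $t_\alpha\to\infty$ has a subnet along which $T_{t_\alpha}$ converges. In particular, $\omega_w(x)=\mathcal T_\infty x$.* Indeed, $\mathcal T$ is relatively compact in the product $(X'',\text{weak}^*)^X$, and by hypothesis all its cluster points take values in $X$.

2. *$\mathcal T_\infty$ is a commutative semigroup that commutes with $\mathcal T$.* This follows from $T_s\mathcal T_\infty\subseteq\mathcal T_\infty$ and separate continuity of multiplication. Its elements fix all fixed vectors. They are positive if $\mathcal T$ is asymptotically positive.

3. *For $R\in\mathcal T_\infty$ and $s\in J$ there is $R_s\in\mathcal T_\infty$ with $R_sT_s=R$.* For each $r\in J$ and each neighbourhood $U$ of $R$, choose $u(r,U)\ge r$ with $T_{s+u(r,U)}\in U$. Any cluster point of the net $(T_{u(r,U)})$ serves as $R_s$.

4. *Every non-empty closed subsemigroup of $\mathcal T_\infty$ contains an idempotent.* This is the Ellis–Numakura lemma.

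**Proof of Theorem B.** By facts 2 and 3, *every* idempotent of $\mathcal T_\infty$ satisfies the hypotheses of Proposition 3. So every idempotent projects onto the fixed space. Commuting projections with the same range coincide. Hence $\mathcal T_\infty$ has exactly one idempotent $Q$, which is $0$ or a Perron projection.

(a) If $z$ is weakly recurrent, then $\{R\in\mathcal T_\infty:Rz=z\}$ is a non-empty closed subsemigroup. It therefore contains $Q$.

(b) We may assume that $U$ is open. Let $R$ be a cluster point of $(T_{t_n})$. The closure of $\{R^k:k\ge1\}$ contains an idempotent, so $R^k\in U$ for some $k$. By separate continuity, choose $n_1$ with $T_{t_{n_1}}R^{k-1}\in U$. Then choose $n_2>n_1$ with $T_{t_{n_1}}T_{t_{n_2}}R^{k-2}\in U$, and continue until all $k$ factors have been replaced.

(c) Let $z\in\omega(x)$. The first paragraph of Step 3 shows that $z$ is recurrent, so $z=Qz$ by (a). Since $QT_t=Q$, we also have $Qz=Qx$. Thus $\inf_t\|T_t(x-Qx)\|=0$, and boundedness gives $T_tx\to Qx$. ∎

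**Proof of Theorem A(c).** If there is a non-zero fixed vector, apply A(a). Otherwise let $x\ge0$. Strong asymptotic compactness gives $\omega(x)=\omega_w(x)$. This set is non-empty, weakly compact, invariant and contained in $X_+$.

Its closed convex hull $K$ is weakly compact by Krein's theorem. By the Markov–Kakutani theorem, $K$ contains a fixed vector, which must be $0$. Since $K\subseteq X_+$, the point $0$ is extreme in $K$. Milman's theorem gives $0\in\omega(x)$, so $T_tx\to0$. By totality, $T_t\to0$ strongly. ∎

**Proof of Corollary E.** Spreading is unaffected by rescaling, so assume $\beta=0$. Necessity follows from A(b).

Assume that $\mathcal T$ is spreading. Let $\Pi$ be the real spectral projection of $T_\tau$ for the spectrum on the unit circle. It has finite rank, commutes with $\mathcal T$, and satisfies $\|T_t(I-\Pi)\|\to0$.

On $\Pi X$, write $T_\tau=S(I+L)$ with $S$ semisimple and $L$ nilpotent, both polynomials in $T_\tau|_{\Pi X}$. The spectrum of $S$ is unimodular, so $S^{n_k}\to I$ for some $n_k\to\infty$. Suppose that $L\ne0$, and let $m\ge1$ be maximal with $L^m\neq0$. Then
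$$\binom{n_k}{m}^{-1}T_\tau^{n_k}\longrightarrow B:=L^m\Pi .$$
So $B$ is positive and non-zero, commutes with $\mathcal T$, and satisfies $B^2=0$.

Choose $v\ge0$ with $x:=Bv>0$, and a positive functional $\psi$ with $\psi(x)>0$. The constant family $\psi_t=\psi\circ B$ contradicts Lemma 1(b). Hence $L=0$.

It follows that $\mathcal T$ is bounded and strongly asymptotically compact, so A(c) applies. The convergence is in operator norm because $\Pi$ has finite rank. The limit is non-zero because $r(T_\tau)=1$. ∎

## 5. Proof of Theorem C

The implication (iii)⇒(i) follows from Lemma 1(a), and (i)⇒(ii) follows from Theorem B(a).

Assume (ii). The range of an idempotent in $\mathcal T_\infty$ contains $y$ and consists of weakly recurrent vectors. So the idempotent has the form $y'\otimes y$ with a fixed functional $y'$. Put $Z=\ker y'$. Then $X=\mathbb Ry\oplus Z$, and $Z$ is invariant and contains no non-zero weakly recurrent vector. We construct a norm on $Z$ that decreases along orbits and is constant along no non-zero orbit.

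Let $\Sigma_s$ be the weak operator closure of $\{T_t:t\ge s\}$. Let $C_s$ be the closed convex hull of $\Sigma_s\cup-\Sigma_s$. These are commutative semigroups, and they are compact by the theorems of Krein and Tychonoff.

**Claim.** *For each $w\in Z\setminus\{0\}$ there is $s$ with $w\notin C_sw$.*

Suppose instead that for every $s$ there is $A_s\in C_s$ with $A_sw=w$. The set $K=C_0w\subseteq Z$ is weakly compact, convex, symmetric and non-zero. So it has an extreme point $z\ne0$.

By commutativity, $A_sz=z$. Since $C_sz\subseteq K$ and $z$ is extreme, the set $\{A\in C_s:Az=z\}$ is a non-empty closed face of $C_s$. It therefore contains an extreme point $B$ of $C_s$. By Milman's theorem, $B\in\Sigma_s\cup-\Sigma_s$. Hence $z=B^2z\in\Sigma_sz$. This holds for every $s$, so $z$ is weakly recurrent. This contradiction proves the claim.

For $f\in X'$ with $\|f\|=1$, put $p_f(w)=\sup_t|f(T_tw)|$. This is a continuous seminorm with $p_f\circ T_s\le p_f$. By the claim and the Hahn–Banach theorem, the open sets
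$$\{w\in Z:\ p_f(T_sw)<p_f(w)\},\qquad\|f\|=1,\ s\in J,$$
cover $Z\setminus\{0\}$. By separability, countably many pairs $(f_n,s_n)$ suffice. Define
$$\|w\|_*=\sup_t\|T_tw\|+\sum_n2^{-n}p_{f_n}(w).$$
This is an equivalent norm on $Z$ for which $\mathcal T$ is contractive. For each $w\ne0$ there is $s$ with $\|T_sw\|_*<\|w\|_*$.

The cone $\{ay+w:\ w\in Z,\ \|w\|_*\le a\}$ is closed, normal and invariant. Its interior is given by $\|w\|_*<a$, and the orbit of every non-zero element of the cone enters the interior. This proves (iii). ∎

## 6. Proof of Theorem D

The following lemma combines Foguel's argument for Hilbert space contractions [F1] with Kadison's inequality. The latter states that $\Phi(a)^2\le\Phi(a^2)$ for unital positive $\Phi$ and self-adjoint $a$ [K].

**Lemma 5.** *Let $\mathcal A$ be a unital C\*-algebra with a faithful state $\rho$. Let $(\Phi_t)$ be a semigroup of unital positive maps preserving $\rho$. Let $a,g$ be self-adjoint, and suppose that, along some net $t_\alpha\to\infty$, we have $\rho(b\,\Phi_{t_\alpha}a)\to\rho(bg)$ for all $b\in\mathcal A$. Then*
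$$\Phi_sf(g)=f(\Phi_sg)$$
*for all $s\in J$ and all continuous $f:\mathbb R\to\mathbb R$.*

*Proof.* Complete $\mathcal A_{\rm sa}$ to a real Hilbert space with norm $\|b\|_2=\rho(b^2)^{1/2}$. By Kadison's inequality the $\Phi_t$ are contractions on this space, and $\Phi_{t_\alpha}a\to g$ weakly in it.

The quadratic form $q(b)=\|b\|_2^2-\|\Phi_sb\|_2^2$ is non-negative and continuous, hence weakly lower semicontinuous. The decreasing net $\|\Phi_ta\|_2$ converges, so $q(\Phi_ta)\to0$. Therefore
$$0=q(g)=\rho\big(\Phi_s(g^2)-(\Phi_sg)^2\big).$$
By faithfulness, $\Phi_s(g^2)=(\Phi_sg)^2$.

On the commutative algebra $C^*(1,g)$ the map $\Phi_s$ is completely positive, and $g$ lies in its multiplicative domain. So $\Phi_s$ is a \*-homomorphism on this algebra [P, Thms. 3.11 and 3.18]. ∎

Choose a positive functional with value $1$ at $y$. Apply the Markov–Kakutani theorem to the weak\*-closed convex hull of its orbit. This gives a positive fixed functional $y'$ with $y'(y)=1$. By Lemma 1(c), $Q=y'\otimes y$ is a Perron projection.

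In cases (C) and (L), it now suffices to show that $y'(x)=0$ and $g\in\omega_w(x)$ imply $g=0$. Note that such a $g$ satisfies $y'(g)=0$.

**Case (C).** For $u>0$, the set $D(u)$ contains an element within distance $1/2$ of $1$. So some $T_su$ is invertible. In particular $y$ is invertible. Conjugating by the order isomorphism $a\mapsto y^{1/2}ay^{1/2}$, we may assume $y=1$.

Apply Lemma 5 with $\rho=y'$. Each $T_s$ is then a unital \*-homomorphism on $C^*(1,g)$. It is injective there because it preserves the faithful state $y'$, and so it preserves spectra.

If $g\neq0$, then $g$ is not scalar. Hence $u=g-\min\sigma(g)\cdot1>0$, and no $T_su$ is invertible. This is a contradiction.

**Case (L).** The completion of $X$ in the norm $y'(|x|)$ is an AL-space containing $X$ as a dense sublattice. The inclusion is continuous. Indeed, since $X_+$ is closed and generating, there is $c$ such that every $x$ equals $x_1-x_2$ with $x_i\ge0$ and $\|x_i\|\le c\|x\|$, and then $|x|\le x_1+x_2$.

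By density, $y$ is almost interior in the completion, and hence a weak unit. Kakutani's theorem identifies the completion with $L^1(\mu)$, where $\mu$ is a probability measure, $y=1$ and $y'=\int\cdot\,d\mu$.

The $T_t$ extend to positive operators on $L^1$ that preserve $1$ and the integral. They are contractions on both $L^1$ and $L^\infty$. So all orbits are uniformly integrable, and thus relatively weakly compact in $L^1$. Consequently $g=Rx$ for some weak operator cluster point $R$ of the extended semigroup.

For $a\in L^\infty$ we have $Ra\in L^\infty$, and Lemma 5 gives $T_s|Ra|=|T_sRa|$. By density this holds for all $a\in L^1$. Taking $a=x$ gives
$$T_sg^+\wedge T_sg^-=0\qquad(s\in J).$$

Suppose that $g\ne0$. Since $\int g\,d\mu=0$, both $g^+$ and $g^-$ are non-zero elements of $X_+$. Let $B_s=\{T_sg^->0\}$. Then $\int_{B_s}T_sg^-\,d\mu=\int g^-\,d\mu>0$, so uniform integrability gives $\inf_s\mu(B_s)>0$.

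The positive functionals $\psi_s=\int_{B_s}\cdot\,d\mu$ are uniformly bounded on $X$. They satisfy $\psi_s(T_sg^+)=0$ and $\inf_s\psi_s(y)>0$. This contradicts Lemma 1(b).

**Case (W).** Let $\mathcal M$ be the von Neumann algebra, and normalise $y$ to be a state. It is faithful because it is almost interior. The adjoints $\Phi_t=T_t'$ are normal and positive, and they preserve $y$. They are unital, since $\Phi_t1\le1$ and $y(1-\Phi_t1)=0$.

Let $a\in\mathcal M_{\rm sa}$, and let $g$ be a weak\* cluster point of $(\Phi_ta)$. The argument for fact 3 gives weak\* cluster points $g_s$ of the same net with $\Phi_sg_s=g$.

Suppose that $g$ is not scalar. Choose continuous $f_1,f_2:\mathbb R\to[0,1]$ with $f_1f_2=0$ and $f_1(g),f_2(g)\ne0$. Put
$$u=y\big(f_1(g)\,\cdot\,f_1(g)\big)>0,\qquad\psi_s=f_2(g_s).$$
Then $0\le\psi_s\le1$, and Lemma 5 gives $\Phi_s\psi_s=f_2(g)$. Hence
$$\psi_s(T_su)=u(f_2(g))=0,\qquad\psi_s(y)=y(f_2(g))>0 .$$
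This contradicts Lemma 1(b).

So every cluster point $g$ equals $y(a)1$. Thus $T_tx\to x(1)y$ weakly for all $x$. Applying $y'$ shows that this limit is $Qx$. ∎

## 7. Examples

**Example 1: spreading is strictly weaker than strong positivity.** Let $T$ be an irreducible aperiodic non-negative matrix acting boundedly on $\ell^p(\mathbb N)$, where $1\le p<\infty$. For $x>0$, the set $D(x)$ contains all finitely supported vectors, so $(T^n)$ is spreading. If $T$ is tridiagonal, as for a lazy birth–death chain, then $(T^n)$ is not strongly positive.

**Example 2: weak convergence can fail in Theorem B.** Let $S$ be the unilateral shift on $\ell^2(\mathbb N_0)$, and let $E$ be the projection onto the coordinates $3^k$, $k\ge1$. Foguel's operator
$$F(a,b)=(S^*a+Eb,\ Sb)$$
is power bounded, and its powers do not converge weakly to $0$ [F2, H].

If $(a,b)$ is weakly recurrent, then $b=0$ because $S^n\to0$ weakly. Then $a=0$ because $S^{*n}\to0$ strongly. In particular, $F$ has no non-zero fixed vector, so $(F^n)$ has no weak limit. Nevertheless, by Theorem C, the operator $1\oplus F$ is positive and strongly positive for a normal cone with interior points in a Hilbert space.

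**Example 3: strong convergence can fail in Theorem D.** Let $G=\{\pm1\}^{\mathbb N}$, with Haar measure, coordinate functions $\xi_k$ and left shift $\theta$. Choose $r_k\in(0,1)$ with $\prod_kr_k>0$. Let $\nu$ be the product measure under which $\xi_k$ has mean $r_k$. Define a positive contraction on $L^2(G)$ by $Tf=(\nu*f)\circ\theta$. It fixes $1$.

Every $\gamma\in G$ with finitely many entries $-1$ is an atom of $\nu$. For $f>0$, the zero set of $\nu*f$ is therefore contained in $\bigcap_\gamma\{f(\gamma\,\cdot)=0\}$. This is a tail event of probability less than $1$, so it is null. Hence $T$ is strongly positive. However, $T^n\xi_1=r_1\cdots r_n\,\xi_{n+1}$ has no norm cluster point.

This also shows that the cluster point hypothesis of Theorem A cannot be omitted, even on $L^2$.

**Example 4: an almost interior point that is not quasi-interior.** A vector $y\ge0$ is *quasi-interior* if $\bigcup_{\lambda>0}[-\lambda y,\lambda y]$ is dense. Open Problem 2.5 of [GW] asks whether almost interior points are quasi-interior when the cone is generating, or generating and normal. Both answers are negative.

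Let $v=(1/n)_{n\ge1}$ and $u=(1/n^2)_{n\ge1}$. Put
$$X=\ell^2\times\mathbb R,\qquad X_+=\{(x,a):x\ge|a|v\}.$$
This closed cone is generating, since it contains $\ell^2_+\times\{0\}$ and $(v,1)$. It is normal, since $0\le(x,a)\le(\tilde x,\tilde a)$ implies $|a|v\le x\le\tilde x$.

Let $(\varphi,b)$ be a positive functional vanishing at $(u,0)$. Then $\varphi\ge0$ and $\varphi(u)=0$, so $\varphi=0$. Testing on $(v,\pm1)$ gives $b=0$. Hence $(u,0)$ is almost interior.

If $\pm(x,a)\le\lambda(u,0)$, then $\lambda u\mp x\ge|a|v$. Adding the two inequalities gives $\lambda u\ge|a|v$, which forces $a=0$. So $(u,0)$ is not quasi-interior.
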